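\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{K\"ahler manifolds with two ends, pluriharmonic functions and Cousin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete K\"ahler manifold with bounded geometry and at least three ends maps properly onto a Riemann surface. Cousin groups show that two ends are not enough. We prove that, when both ends are parabolic, they account for {\it every} exception, provided that one allows a twist caused by small divisors. More generally, we construct a proper Albanese map for non-fibered K\"ahler manifolds and complex surfaces carrying a proper pluriharmonic function onto $\R$, and we give an application to surfaces of Grauert type.
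\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{K\"ahler manifolds with two ends}

Our subject is the structure of noncompact K\"ahler manifolds with exactly two ends. Background on ends and on their role in the study of K\"ahler groups can be found in \cite{abckt}. Throughout, $Y$ is a connected complex manifold of dimension $n\ge 2$. We say that $Y$ {\it fibers} if it has a proper holomorphic map onto a Riemann surface.

By the work of Gromov, Li, Arapura--Bressler--Ramachandran and Napier--Ramachandran \cite{gromov,li,abr,nr1}, a complete K\"ahler manifold with bounded geometry and at least three ends fibers. Three filtered ends suffice \cite{dg,nr2}, and so do two ends if one of them is hyperbolic and irregular \cite{nr3}. In general two ends do not suffice: Cousin \cite{cousin} found infinite cyclic covers of abelian surfaces on which all holomorphic functions are constant. For this reason the two-ended case is usually excluded by hypothesis, see for instance \cite{nr2,liu}. It leaves the following problem: {\it does every non-fibered example come from Cousin's construction?} For a cyclic cover of a compact K\"ahler manifold one can use the Albanese map of the base. When no group acts cocompactly, the known methods produce a single pluriharmonic function, and to our knowledge no structure theorem was available.

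We solve this problem when both ends are parabolic. The answer involves a slight generalization of Cousin's manifolds. If $b$ is an entire function with period $iT$, $T>0$, we write $\langle b\rangle=\frac1T\int_0^T b(w+iv)\,dv$. This mean value does not depend on $w$.

\begin{defi}\label{twisted}
Let $L$ be a lattice in $\R\times\C^m$ whose projection to $\R$ is dense, and write its elements as $\ell=(\lambda_\ell,c_\ell)$. Consider an action of $L$ on $\C\times\C^m$ of the form
$$\ell\cdot(w,\zeta)=(w+i\lambda_\ell,\ \zeta+b_\ell(w)),$$
where the $b_\ell$ are entire, have a common imaginary period, and satisfy $\langle b_\ell\rangle=c_\ell$. The quotient $W$ is called a twisted Cousin group.
\end{defi}

We will check that $W$ is a complex manifold with no nonconstant holomorphic function, and that $\re w:W\to\R$ is proper. When the $b_\ell$ are constant, $W$ is a complex Lie group: it is a Cousin (or toroidal) group with two ends. In general $W$ is not a group.

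\begin{main}\label{structure}
Assume that $Y$ is K\"ahler or that $n=2$. Let $u:Y\to\R$ be a proper surjective pluriharmonic function. Then one of the following holds.
\begin{enumerate}
\item The manifold $Y$ fibers.
\item The first Betti number of $Y$ equals $2m+1$ for some $m\ge1$. There exist a twisted Cousin group $W$ of dimension $m+1$ and a proper holomorphic map $\Phi:Y\to W$ such that $u=\re w\circ\Phi$. The map $\Phi$ induces an isomorphism from $H_1(Y,\Z)/{\rm torsion}$ to $\pi_1(W)$, and its image has dimension at least $2$.
\end{enumerate}
In the second case, $W$ can be taken to be an untwisted Cousin group as soon as the ratio $\rho$ of two periods of $d^cu$ satisfies, for some constant $C$,
\begin{equation}\label{dioph}
{\rm dist}(l\rho,\Z)\ge e^{-Cl}\qquad (l=1,2,\ldots).
\end{equation}
\end{main}

Suppose that $Y$ is a complete K\"ahler manifold with two ends, with bounded geometry (of order $2$, as in \cite{nr2}), and that it is parabolic, i.e.\ has no positive Green function. According to \cite[Theorem 2.6]{nr1}, $Y$ carries a pluriharmonic function which tends to $+\infty$ in one end and to $-\infty$ in the other. This gives:

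\begin{cor}\label{ends}
A parabolic complete K\"ahler manifold with bounded geometry and two ends either fibers, or has odd first Betti number and maps properly and holomorphically to a twisted Cousin group.
\end{cor}

The corollary applies to every recurrent two-ended cover of a compact K\"ahler manifold, Galois or not. Two features of Theorem~\ref{structure} may look artificial: the twist, which can only occur for very special Liouville periods, and the requirement that $u$ take all real values. Neither can be removed.

\begin{main}\label{examples}
\begin{enumerate}
\item There is a K\"ahler surface with a proper pluriharmonic function onto $(0,+\infty)$ which does not fiber and whose first Betti number is $2$.
\item There is a K\"ahler twisted Cousin group of dimension $2$ which has no proper holomorphic map to a Cousin group.
\end{enumerate}
\end{main}

The first example is not obtained as a cover of a compact manifold. We leave open the question of whether a {\it transient} two-ended cover of a compact K\"ahler manifold must fiber.

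\subsection{Surfaces of Grauert type}

Mongodi, Slodkowski and Tomassini \cite{mst1} proved that a complex surface $X$ with a real analytic plurisubharmonic exhaustion function is a modification of a Stein space, or fibers, or is {\it of Grauert type}. The last condition means that the regular levels of the exhaustion are Levi-flat with dense leaves. In that case they construct a proper pluriharmonic function onto an open interval, defined on a surface $Y$ which is $X$ itself, the complement of a compact curve in $X$, or a double cover of $X$. They showed in \cite{mst2} that its levels are connected. Theorem~\ref{structure} describes these surfaces when they have the Liouville property.

\begin{cor}\label{grauert}
Let $X$ be a surface of Grauert type on which every plurisubharmonic function bounded from above is constant. Then the surface $Y$ above has a proper holomorphic map to a twisted Cousin group which is generically finite onto its image.
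\end{cor}
{\it Proof.} The Liouville property passes from $X$ to $Y$. Indeed, a plurisubharmonic function bounded from above extends across a curve, and for a double cover one takes its maximum over the fibers and applies the maximum principle. The interval is therefore the whole line.\hfill$\Box$

\subsection{About the proofs}

For a real $1$-form $\theta$, let $\theta^c$ be the real form such that $\theta+i\theta^c$ has type $(1,0)$, and put $d^cf=(df)^c$. The closed holomorphic form $\alpha=du+id^cu$ defines a foliation $\F$. We will show that $H^1(Y,\R)/\R[d^cu]$ carries a Hodge structure, by means of forms which are harmonic along the leaves of $\F$. If $\omega$ is a K\"ahler form, the leafwise energy density of $\theta$ is
$$\mu(\theta)=du\wedge d^cu\wedge\theta\wedge\theta^c\wedge\frac{\omega^{n-2}}{(n-2)!}.$$
The main step is valid for any interval.

\begin{main}\label{concave}
Let $(Y,\omega)$ be K\"ahler, let $u:Y\to I$ be a proper pluriharmonic function onto an open interval, and let $\beta\in H^1(Y,\R)$. There is a function $h$ on $I$ such that
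$$\inf_{\theta\in\beta}\int_{u^{-1}(J)}\mu(\theta)=\int_J h(t)\,dt$$
for every compact interval $J\subset I$ whose endpoints are regular values. Either $h=0$, or $h$ is positive and $1/h$ is concave.
\end{main}

In particular $h$ is constant if $I=\R$. This is a version of the theorem of the fixed part \cite{griffiths} for a foliation whose leaves may be dense and singular. For smooth families of compact Riemann surfaces, the plurisubharmonicity of the energy is due to Toledo \cite{toledo}. The plurisuperharmonicity of its reciprocal is due to Kim, Wan and Zhang \cite{kwz}, and to Miyachi \cite{miyachi} for extremal length. Here we cannot differentiate a family of leafwise harmonic maps. We stretch the metric of $Y$ transversally to $\F$ and apply the Bochner formula of Siu and Sampson \cite{siu,sampson} for the stretched metric. Concavity then comes from the Lorentzian signature of the wedge product on real $(1,1)$-forms.

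When $h$ is constant the argument produces a holomorphic $2$-form, which has to be divided by $\alpha$ and integrated. The obstruction to the division lies at the singular points of $\F$. It vanishes because it would create a corner or a cusp in the graph of $h$.

Section~\ref{section-cousin} deals with twisted Cousin groups and proves Theorem~\ref{examples}. Section~\ref{section-foliation} studies the topology of $\F$. Theorems~\ref{concave} and~\ref{structure} are proved in Sections~\ref{section-energy} and~\ref{section-albanese}. The analysis of the singular points is postponed to Section~\ref{section-singular}.

\section{Twisted Cousin groups}\label{section-cousin}

\subsection{Approximate linearization}

\begin{lemma}\label{approx}
Let $g\mapsto\lambda_g$ be a homomorphism from a group to $\R$, with dense image. Let $b_g$ be entire functions with period $iT$ such that, for all $g,g'$,
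\begin{equation}\label{commute}
b_g(w+i\lambda_{g'})-b_g(w)=b_{g'}(w+i\lambda_g)-b_{g'}(w).
\end{equation}
There are entire functions $r_j$ such that, for each $g$,
$$b_g(w)-r_j(w+i\lambda_g)+r_j(w)\longrightarrow\langle b_g\rangle$$
uniformly on vertical strips. If one of the numbers $\lambda_g/T$ satisfies (\ref{dioph}), the $r_j$ converge to an entire function.
\end{lemma}
{\it Proof.} Write $b_g(w)=\sum_{l\in\Z}b_{g,l}e^{2\pi lw/T}$ and $\chi_l(g)=e^{2\pi il\lambda_g/T}$. Equation (\ref{commute}) reads $b_{g,l}(\chi_l(g')-1)=b_{g',l}(\chi_l(g)-1)$. For $l\neq0$ the character $\chi_l$ is nontrivial, so $b_{g,l}=a_l(\chi_l(g)-1)$ with $a_l$ independent of $g$. Take $r_j(w)=\sum_{0<|l|\le j}a_le^{2\pi lw/T}$. The $b_{g,l}$ decay faster than any exponential in $|l|$, and under (\ref{dioph}) so do the $a_l$.\hfill$\Box$

\begin{prop}\label{proper}
The action in Definition~\ref{twisted} is free and proper. The function $\re w$ is proper on $W$, and every holomorphic function on $W$ is constant.
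\end{prop}
{\it Proof.} Fix a vertical strip and conjugate the action by $(w,\zeta)\mapsto(w,\zeta-r_j(w))$. For large $j$, the difference $b_\ell-c_\ell$ is as small as we wish on the strip for $\ell$ in a basis of $L$. By composition, $\|b_\ell-c_\ell\|\le\|\ell\|/2$ on the strip for all $\ell\in L$. In the coordinates $x=(\im w,\zeta)$, the element $\ell$ thus moves each point by $\ell$, up to an error at most $\|\ell\|/2$. Hence the action is free and proper. Choosing $\ell$ at bounded distance from $-x$ gives $\|\ell\cdot x\|\le\|x\|/2+C$, so the action is cocompact over the strip.

A holomorphic function on $W$ is now bounded, hence constant, on each $\{w\}\times\C^m$. It is then a function of $w$ with a dense group of imaginary periods, so it is constant.\hfill$\Box$

\subsection{Proof of Theorem~\ref{examples}}

Consider the transformations
$$T_{\lambda,a,b}(w,\zeta)=(w+i\lambda,\ \zeta+aw+ib)\qquad(\lambda,a,b\in\R)$$
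of the Siegel--Jacobi half-space $\{\re w>0\}\times\C$. They form a Heisenberg group, which acts simply transitively on each level of $\re w$ and preserves the K\"ahler form
$$dd^c\left(\frac{(\re\zeta)^2}{\re w}-\log\re w\right).$$
Let $\rho$ be irrational, and let $Y$ be the quotient by the lattice generated by $T_{1,0,0}$ and $T_{\rho,1,0}$. Then $\re w:Y\to(0,+\infty)$ is proper and $b_1(Y)=2$. As in Proposition~\ref{proper}, holomorphic functions on $Y$ are constant, so $Y$ does not fiber. This proves the first assertion. For the class of $d(\re\zeta/\re w)$ one finds $h(t)=1/t$, so this is also a case of equality in Theorem~\ref{concave}.

For the second assertion, choose an irrational $\rho$ and positive integers $l_1<l_2<\cdots$ with ${\rm dist}(l_j\rho,\Z)\le e^{-l_j^2}$. The function
$$b(w)=\sum_j(e^{2\pi il_j\rho}-1)e^{2\pi l_jw}$$
is entire. Let $W$ be the twisted Cousin group defined by the three maps
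$$(w,\zeta)\mapsto(w+i,\zeta),\quad(w,\zeta)\mapsto(w,\zeta+i),\quad g(w,\zeta)=(w+i\rho,\zeta+1+b(w)).$$
Let $f$ be a primitive on $\C^2$ of a closed holomorphic $1$-form on $W$. The function $\partial f/\partial\zeta$ descends to $W$, so $f=c\zeta+r(w)$ with $c$ constant. Since $r(w+i)-r(w)$ is constant, $r$ is the sum of a linear function and a periodic one. Since $r(w+i\rho)-r(w)+cb(w)$ is constant, the Fourier coefficients of index $l_j$ of the periodic part all equal $-c$. Hence $c=0$. Every holomorphic map from $W$ to a Cousin group is therefore constant on the images of the lines $\{w\}\times\C$. These are dense in the levels of $\re w$, so the map is constant.

It remains to see that $W$ is K\"ahler. Define holomorphic functions $(s_j)_{j\in\Z}$ on $\C^2$ by $s_0=1$ and $s_{j+1}=e^{-2\pi\zeta}\,s_j\circ g$. By Lemma~\ref{approx}, $\re\zeta\circ g^j=j+o(|j|)$ locally uniformly, so $\log|s_j|\sim-\pi j^2$. The function $\psi=\log\sum_j|s_j|^2$ is thus smooth and plurisubharmonic. It is invariant under the first two generators, and $\psi\circ g=\psi+4\pi\re\zeta$. Since $s_1/s_0=e^{-2\pi\zeta}$, the form $dd^c(\psi+(\re w)^2)$ is a K\"ahler form on $W$.\hfill$\Box$

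\section{Preliminaries on the foliation}\label{section-foliation}

\subsection{Monomial charts}\label{charts}

Let $Y$ and $u$ be as in Theorem~\ref{structure}. Put $\eta=d^cu$ and $\alpha=du+i\eta$, and let $Z$ be the zero set of $\alpha$. The function $u$ is constant on each connected component $Z_i$ of $Z$. These components are therefore compact, and they form a locally finite family. Near $Z_i$, the form $\alpha$ has a unique primitive $F_i$ vanishing on $Z_i$.

By Hironaka's theorem, finitely many blow-ups with smooth centers lying over $Z_i$ turn $\{F_i=0\}$ into a divisor with normal crossings. We perform them for every $i$. This preserves the fundamental group and the existence of a K\"ahler metric. Holomorphic maps to Stein manifolds, from the new manifold or from its universal cover, descend through the modification. It is thus enough to prove Theorem~\ref{structure} for the new manifold, which we still call $Y$.

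Each point is now the center of arbitrarily small coordinate polydiscs, called {\it charts}, in which
$$\alpha=d(x^k),\qquad x^k=x_1^{k_1}\cdots x_n^{k_n},\qquad k\in\N^n-\{0\}.$$
Let $N$ be the greatest common divisor of the $k_j$. The fibers of $x^{k/N}$ in the chart are called {\it plaques}. They are connected, as one sees in polar coordinates. A fiber of $x^k$ consists of at most $N$ plaques.

If $Y$ is K\"ahler, we fix a K\"ahler form $\omega$. Otherwise $n=2$, and we fix a Hermitian form $\omega$ which is closed near $Z$. This is possible because a compact curve in a surface has a K\"ahler neighborhood: a union of small transverse discs defines a line bundle which is ample on the curve, hence positive near it.

\subsection{Connectedness of the fibers}

Let $\tY$ be the universal cover of $Y$, with deck group $\Gamma$, and let $\tZ$ be the preimage of $Z$. Let $F:\tY\to\C$ be a primitive of $\alpha$ with $\re F=u$. We have $F\circ g=F+i\lambda_g$ for $g\in\Gamma$, and we denote by $\Lambda\subset\R$ the group of the periods $\lambda_g$. The next statement is analogous to Simpson's Lefschetz theorem for compact manifolds \cite{simpson}; compare also \cite{mst2}.

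\begin{prop}\label{connected}
Assume that $Y$ does not fiber. Then:
\begin{enumerate}
\item The map $F$ is onto. Its fibers are connected and are not contained in $\tZ$.
\item If $F(y)=F(y')$, there are neighborhoods $U$ of $y$ and $U'$ of $y'$ and a finite set of charts with the following property: two points of $U$ and $U'$ lying in the same fiber are joined by a chain of plaques of these charts.
\item The group $\Gamma$ is finitely generated and $\Lambda$ is dense in $\R$.
\end{enumerate}
\end{prop}
{\it Proof.} Suppose that $\{F_i=0\}$ coincides with $Z_i$ near $Z_i$. Then $F_i$ maps a neighborhood of $Z_i$ properly onto a disc. Now $u^2$ is a real analytic plurisubharmonic exhaustion of $Y$, and a manifold with such an exhaustion fibers as soon as a nonempty open subset does. This is \cite[Lemma 2.5]{nr2} in the K\"ahler case, and follows from the trichotomy of \cite{mst1} for surfaces. So this situation is excluded. Each $Z_i$ thus contains a point adherent to $\{F_i=0\}-Z$. At such a point one of the $k_j$ equals $1$, so $N=1$. In particular no nonempty fiber of $F$ is contained in $\tZ$.

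Write $y\sim y'$ if $F(y)=F(y')$ and the property in the second item holds. We claim that $y\sim y$ for all $y$. The set of such points is open and contains all points where $N=1$. It thus contains $\tY-\tZ$ and meets every component of $\tZ$, and we only have to check that it is closed in $\tZ$. Let $B$ be a chart centered at $y$ which contains a point $y_1\in\tZ$ with $y_1\sim y_1$. The function $x^{k/N}$ is open and vanishes at $y_1$. So every point close enough to $y$ is joined by a plaque of $B$ to a prescribed neighborhood of $y_1$. This gives $y\sim y$.

Since $F$ is open, $\sim$ is transitive. Its classes are open in the fibers, and equivalent points lie in the same component of a fiber. The classes are therefore the connected components of the fibers.

Let $S=\tY/\!\sim$. We show that $S\to\C$ is a covering map. Fix $T>0$. By cocompactness there are $r,\delta>0$ such that, whenever $|u(y)|\le T$, the ball $B(y,2r)$ meets at most one component of each fiber, and $F(B(y,r))$ contains the disc of radius $\delta$ around $F(y)$. Let $\Delta\subset\{|\re w|<T\}$ be a disc of radius at most $\delta/2$. For $w\in\Delta$ and $y\in F^{-1}(\Delta)$, let $c_w(y)$ be the component of $F^{-1}(w)$ which meets $B(y,r)$. It is a locally constant function of $y$. For $w'\in\Delta$, the maps induced by $c_w$ and $c_{w'}$ between $\pi_0(F^{-1}(w'))$ and $\pi_0(F^{-1}(w))$ are inverse to each other. So $S$ is a trivial covering over $\Delta$. As $S$ is connected, $S\to\C$ is bijective. This proves the first two items.

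Let $t$ be a regular value of $u$, let $M=u^{-1}(t)\subset Y$, and let $\tM$ be its preimage in $\tY$. The flow of a vector field on $M$ on which $\eta$ equals $1$ gives a diffeomorphism
\begin{equation}\label{product}
\tM\simeq F^{-1}(t)\times\R,
\end{equation}
the second coordinate being $v=\im F$. Hence $\tM$ is connected and $\Gamma$ is a quotient of $\pi_1(M)$. We have $\Lambda\neq0$ since $\eta$ does not vanish on the compact manifold $M$. If $\Lambda$ were equal to $\lambda\Z$, the map $e^{2\pi F/\lambda}:Y\to\C^*$ would be proper. So $\Lambda$ is dense.\hfill$\Box$

\section{The leafwise energy}\label{section-energy}

In this section $u:Y\to I$ is a proper pluriharmonic function onto an open interval. We assume that $\omega$ is K\"ahler, or that $n=2$ and $\omega$ is closed near $Z$. We fix $\beta\in H^1(Y,\R)$ and put $\tau=du\wedge\eta$.

\subsection{Proof of Theorem~\ref{concave}}

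Let $\theta_\F$ be the restriction of a form $\theta$ to the kernel of $\alpha$. With a suitable normalization of the norm on $(2,0)$-forms,
$$\mu(\theta)=|du|^2|\theta_\F|^2\,\vol=|\alpha\wedge(\theta+i\theta^c)|^2\,\vol.$$
Let $J\subset I$ be a compact interval with regular endpoints and let $Y_J=u^{-1}(J)$. The forms $\alpha\wedge(\theta+i\theta^c)$, for $\theta\in\beta$, make up a real affine subspace of $L^2(Y_J)$. Its closure has a unique element of least norm. Its direction consists of the forms $\alpha\wedge\partial f$ with $f$ real, and is stable under multiplication by smooth real functions of $u$. The closure of this direction is thus stable under multiplication by the indicator function of any $Y_{J'}$. It follows that the elements of least norm are compatible under restriction. They define a locally square integrable $(2,0)$-form $\Omega_\beta$ on $Y$. We define $h$ by
$$h\,dt=u_*(|\Omega_\beta|^2\vol),$$
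and the formula in the theorem holds.

We now fix $J$ and stretch the metric. Put $\omega_\eps=\omega+\tau/\eps$ and $q=1+|du|^2/\eps$. The subscript $\eps$ will refer to $\omega_\eps$. We have
$$\vol_\eps=q\,\vol,\qquad\eps|\theta|_\eps^2\,\vol_\eps=\mu(\theta)+\eps|\theta|^2\vol.$$
Let $\theta_\eps$ be the representative of $\beta$ on $Y_J$ of least $L^2$ norm for $\omega_\eps$. It is given by a Neumann problem, so it is smooth and harmonic. Comparing it with an arbitrary fixed representative, we find that, as $\eps\to0$,
\begin{equation}\label{limit}
\int_{Y_J}\mu(\theta_\eps)\to\int_Jh\,dt,\qquad\eps\int_{Y_J}|\theta_\eps|^2\vol\to0.
\end{equation}
Hence $\alpha\wedge(\theta_\eps+i\theta_\eps^c)\to\Omega_\beta$ in $L^2(Y_J)$, and $e_\eps:=u_*\mu(\theta_\eps)$ tends to $h$ in $L^1(J)$.

Write $\theta=\theta_\eps$ and consider the real $(1,1)$-forms
$$\sigma=d\theta^c,\qquad\nu=du\wedge\theta^c+\theta\wedge\eta,$$
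and the closed form $\Theta=\omega_\eps^{n-2}/(n-2)!$. Since $\tau^2=0$, we have $\mu(\theta)=\tau\wedge\theta\wedge\theta^c\wedge\Theta$ and $\nu^2\wedge\Theta=-2\mu(\theta)$. The two terms of $\nu$ have the same $(1,1)$-part. Let $\varphi$ be a test function supported in the interior of $J$. Stokes' theorem, applied to $\varphi(u)\,\eta\wedge\theta\wedge\theta^c\wedge\Theta$ and to $\varphi(u)\,\theta^c\wedge\sigma\wedge\Theta$, gives
$$\int\varphi'(u)\,\mu(\theta)=\frac12\int\varphi(u)\,\nu\wedge\sigma\wedge\Theta,\qquad
\frac12\int\varphi'(u)\,\nu\wedge\sigma\wedge\Theta=-\int\varphi(u)\,\sigma^2\wedge\Theta.$$
In the sense of distributions, $e_\eps'=-\frac12u_*(\nu\wedge\sigma\wedge\Theta)$ and $e_\eps''=-u_*(\sigma^2\wedge\Theta)$. Any real $(1,1)$-form $\kappa$ satisfies
$$\kappa^2\wedge\Theta=\left((\tr_\eps\kappa)^2-|\kappa|_\eps^2\right)\vol_\eps.$$
Taking $\kappa=\sigma+a\nu$ with $a\in\R$, we obtain
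\begin{equation}\label{bochner}
e_\eps''+4a\,e_\eps'+2a^2e_\eps=u_*\Big(\big(|\sigma+a\nu|_\eps^2-(\tr_\eps(\sigma+a\nu))^2\big)\vol_\eps\Big).
\end{equation}

The trace term disappears in the limit. First, $\tr_\eps\nu=2\langle du,\theta\rangle/q$, so that
$$(\tr_\eps\nu)^2\vol_\eps\le\frac{4|du|^2}{q}|\theta|^2\vol\le4\eps|\theta|^2\vol.$$
Second, harmonicity means that $d(\theta^c\wedge\omega_\eps^{n-1})=0$. In the K\"ahler case this says that $\tr_\eps\sigma=0$. In the other case it says that $(\tr_\eps\sigma)\vol_\eps=\theta^c\wedge d\omega$. Since $|du|$ is bounded from below on the support of $d\omega$ in $Y_J$, we get $(\tr_\eps\sigma)^2\vol_\eps\le C\eps|\theta|^2\vol$. By (\ref{limit}) the integrals of both traces squared tend to $0$. Therefore
$$h''+4a\,h'+2a^2h\ge0\qquad\mbox{for all }a\in\R.$$

For $a=0$ this shows that $h$ is convex, after modification on a null set. Let $H$ be the sum of a mollification of $h$ and a positive constant. It satisfies the same inequalities, and the discriminant gives $HH''\ge2(H')^2$, that is $(1/H)''\le0$. Passing to the limit, $1/h:I\to(0,+\infty]$ is concave. Such a function is everywhere finite or everywhere infinite.\hfill$\Box$

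\subsection{A holomorphic $2$-form}

\begin{prop}\label{twoform}
Assume that $I=\R$. Then $h$ is constant, and $\Omega_\beta$ is a closed holomorphic $2$-form with $\alpha\wedge\Omega_\beta=0$. On $Y-Z$, write $\Omega_\beta=\alpha\wedge\gamma$, where $\gamma$ is a closed holomorphic $1$-form along the leaves. Then $\re\gamma$ and $\beta$ have the same integral over every loop of $Y-Z$ contained in a leaf.
\end{prop}
{\it Proof.} A positive concave function on $\R$ is constant, so $h$ is constant. Equation (\ref{bochner}) with $a=0$ then shows that $|\sigma|_\eps^2\vol_\eps$ tends to $0$ in $L^1$ on compact subsets of the interior of $Y_J$. Choose at a point a unitary coframe whose first element is proportional to $\alpha$. The form $\alpha\wedge\sigma$ involves only the coefficients $\sigma_{j\bar l}$ with $j\neq1$, and the squares of these have weight $1$ or $q$ in $q|\sigma|^2_\eps$. Hence
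$$d\big(\alpha\wedge(\theta_\eps+i\theta_\eps^c)\big)=-i\,\alpha\wedge\sigma$$
tends to $0$ in $L^2_{loc}$. So $\Omega_\beta$ is closed, and being of type $(2,0)$ it is holomorphic. The relation $\alpha\wedge\Omega_\beta=0$ passes to the limit.

On $Y-Z$, the leafwise forms $(\theta_\eps)_\F$ tend to $\re\gamma$ in $L^2_{loc}$. Let $K$ be a compact neighborhood with smooth boundary of the given loop in its leaf. The holonomy of $\F$ is trivial, so $K$ is part of an immersed tube $K\times\Delta$ whose slices $K\times\{w\}$ lie in leaves. Fix $\theta\in\beta$. On almost every slice, $\re\gamma-\theta$ is an $L^2$ limit of exact forms, hence is exact. Its periods depend continuously on $w$, so they vanish on every slice.\hfill$\Box$

The next proposition says that $\gamma$ has local primitives even at the points of $Z$. It is proved in Section~\ref{section-singular}.

\begin{prop}\label{division}
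In the situation of paragraph~\ref{charts}, every point is the center of a chart $B$ on which $\Omega_\beta=\alpha\wedge dz_B$ for a bounded holomorphic function $z_B$.
\end{prop}

\section{The Albanese map}\label{section-albanese}

We now prove Theorem~\ref{structure}. We keep the notation of Section~\ref{section-foliation} and assume that $Y$ does not fiber.

\subsection{Global primitives}

\begin{prop}\label{global}
For each $\beta\in H^1(Y,\R)$ there is a holomorphic function $z$ on $\tY$ such that $\Omega_\beta=\alpha\wedge dz$. It satisfies
\begin{equation}\label{cocycle}
z\circ g=z+b_g(F)\qquad(g\in\Gamma),
\end{equation}
where $b_g$ is entire. If $\lambda_g=0$, then $b_g$ is a constant with real part $\beta(g)$.
\end{prop}
{\it Proof.} We use only charts on which Proposition~\ref{division} applies. The set $E=F(\tZ)$ is countable. For $w\notin E$ the fiber $F^{-1}(w)$ is smooth and connected, and $\re\gamma$ is exact on it by Proposition~\ref{twoform}. So $D(y,y')=\int_y^{y'}\re\gamma$ is well defined for $y,y'$ in such a fiber.

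The function $D$ is bounded near any pair $(y,y')$ with $F(y)=F(y')$, even if this value lies in $E$. Indeed, use the finite set of charts given by Proposition~\ref{connected}. A shortest chain visits each plaque at most once, so its length is bounded, and along each plaque $D$ is an increment of some $\re z_B$.

Near every point of $\C$, the map $F$ has holomorphic sections. Given two sections $s,s'$, put $c_{ss'}(w)=D(s(w),s'(w))$ for $w\notin E$ in their common domain. If $w_0\notin E$, cover a path from $s(w_0)$ to $s'(w_0)$ in the fiber by charts disjoint from $\tZ$. This expresses $c_{ss'}$ near $w_0$ as a finite sum of harmonic functions. So $c_{ss'}$ extends harmonically to the complement of a closed countable set, near which it is locally bounded. Such a set is removable. The $c_{ss'}$ thus form a cocycle of harmonic functions on $\C$. The first cohomology group of $\C$ with values in the sheaf of harmonic functions vanishes, so $c_{ss'}=c_{s'}-c_s$ with $c_s$ harmonic.

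The function
$$f(y)=c_s(F(y))+D(s(F(y)),y)\qquad(F(y)\notin E)$$
does not depend on $s$. Near a point of $\tY-\tZ$, choose $s$ passing through that point. Then $f=c_s\circ F+\re(z_B-z_B\circ s\circ F)$, so $f$ extends to a pluriharmonic function on $\tY-\tZ$. It is locally bounded near $\tZ$, hence extends pluriharmonically to $\tY$. Write $f=\re z$ with $z$ holomorphic. Then $dz=\gamma$ along the leaves, that is $\Omega_\beta=\alpha\wedge dz$.

The function $z\circ g-z$ is constant on the fibers over $\C-E$. Using local sections we see that it is an entire function of $F$. If $\lambda_g=0$, the points $y$ and $gy$ lie in the same fiber, and Proposition~\ref{twoform} gives $\re b_g=\beta(g)$.\hfill$\Box$

\subsection{Periods}

Fix $g_0\in\Gamma$ with $\lambda_{g_0}>0$. Multiplying $u$ by a constant, we assume that $\lambda_{g_0}=1$. Let
$$V=\{\beta\in H^1(Y,\R),\ \beta(g_0)=0\},$$
so that $H^1(Y,\R)=\R[\eta]\oplus V$. Let $\mathscr{A}$ be the complex vector space of holomorphic functions $z$ on $\tY$ which satisfy (\ref{cocycle}) with the following conditions: each $b_g$ is entire with period $i$, $b_g$ is constant if $\lambda_g=0$, and $b_{g_0}=0$. Equation (\ref{cocycle}) implies that
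\begin{equation}\label{chain}
b_{gg'}(w)=b_g(w+i\lambda_{g'})+b_{g'}(w).
\end{equation}
So for $z\in\mathscr{A}$ the map $P(z):g\mapsto\langle b_g\rangle$ is a homomorphism, and $P(z)\in V\otimes\C$. If $g$ is a commutator, $b_g$ is a constant with mean zero. It follows that $b_{gg'}=b_{g'g}$ for all $g,g'$, which is equation (\ref{commute}).

\begin{lemma}\label{onto}
The map $\re P:\mathscr{A}\to V$ is onto.
\end{lemma}
{\it Proof.} Let $\beta\in V$ and let $z$ be given by Proposition~\ref{global}. Since $H^1(\C^*,\mathcal{O})=0$, there is an entire function $r$ with $r(w+i)-r(w)=b_{g_0}(w)$. Replacing $z$ by $z-r(F)$, we assume that $b_{g_0}=0$. By (\ref{chain}), $b_g(w+i)-b_g(w)$ is then the constant attached to a commutator of $g$ and $g_0$. It is purely imaginary, since $\beta$ vanishes on commutators. Hence
$$b_g(w)=a_gw+p_g(w),$$
where $a_g$ is real and $p_g$ has period $i$.

Along a subsequence, for almost every $t\in J$, the forms $(\theta_\eps)_\F$ tend to $\re\gamma$ in $L^2$ on the regular level $M=u^{-1}(t)$. Let $\psi_\eps$ be a primitive of $\theta_\eps-d\re z$ on $\tM$. Its differential along the first factor of (\ref{product}) tends to $0$ in $L^2_{loc}$. Let $m_\eps(v)$ be its average over a fixed ball of that factor. The factor is connected, so the Poincar\'e inequality gives $\psi_\eps-m_\eps(v)\to0$ in $L^2_{loc}(\tM)$. Therefore
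$$m_\eps(v+\lambda_g)-m_\eps(v)\longrightarrow\beta(g)-\re b_g(t+iv)\qquad\mbox{in }L^2_{loc}(\R).$$
For $g=g_0$ the limit is $0$. Now we have identically
$$\int_0^1\big(m_\eps(v+\lambda_g)-m_\eps(v)\big)dv=\int_0^{\lambda_g}\big(m_\eps(v+1)-m_\eps(v)\big)dv.$$
In the limit this gives $\beta(g)=a_gt+\re\langle p_g\rangle$. Since this holds for almost every $t\in J$, we get $a_g=0$. So $z\in\mathscr{A}$ and $\re P(z)=\beta$.\hfill$\Box$

\begin{lemma}\label{injective}
For $z\in\mathscr{A}$, the three conditions $\re P(z)=0$, $\alpha\wedge dz=0$ and $P(z)=0$ are equivalent.
\end{lemma}
{\it Proof.} If $\alpha\wedge dz=0$, then $z$ is an entire function of $F$ with period $i$, and $P(z)=0$. It remains to prove that the first condition implies the second.

Let $r_j$ be given by Lemma~\ref{approx} and put $f_j=\re(z-r_j(F))$. Let $M$ be a regular level of $u$. On $\tM$, each $f_j\circ g-f_j$ is a function of $v$ which tends uniformly to $0$. Choose a smooth compactly supported function $\chi$ on $\tM$ with $\sum_g\chi\circ g=1$. The function
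$$\psi_j=\sum_g(\chi f_j)\circ g=f_j+\sum_g(\chi\circ g)(f_j\circ g-f_j)$$
descends to $M$, and $(d\psi_j)_\F$ tends uniformly to $(d\re z)_\F$. The form $\eta\wedge d\im z\wedge\omega^{n-2}$ is closed and also descends to $M$. By Stokes' theorem,
$$\int_M\eta\wedge d\re z\wedge d\im z\wedge\omega^{n-2}=\lim_j\int_M\eta\wedge d\psi_j\wedge d\im z\wedge\omega^{n-2}=0.$$
The first integrand is a volume form times $|(dz)_\F|^2$. So the holomorphic form $\alpha\wedge dz$ vanishes at the points of $M$, hence everywhere.\hfill$\Box$

\subsection{End of the proof of Theorem~\ref{structure}}

By the last two lemmas, the real part is an isomorphism from the complex vector space $P(\mathscr{A})$ onto $V$. So $\dim V=2m$ and $b_1(Y)=2m+1$. We have $m\ge1$ since $\Lambda$ is not cyclic. Choose $z_1,\ldots,z_m\in\mathscr{A}$ such that the $P(z_j)$ form a basis of $P(\mathscr{A})$. Put $z=(z_1,\ldots,z_m)$ and let $b_g:\C\to\C^m$ be the associated maps. Then
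$$(F,z):\tY\to\C\times\C^m$$
is equivariant for the action $g\cdot(w,\zeta)=(w+i\lambda_g,\zeta+b_g(w))$.

The classes $[\eta]$, $\re P(z_j)$ and $\im P(z_j)$ form a basis of $H^1(Y,\R)$. Hence $g\mapsto(\lambda_g,\langle b_g\rangle)$ identifies $H_1(Y,\Z)/{\rm torsion}$ with a lattice $L\subset\R\times\C^m$. If $g$ is in the kernel of this map, $b_g$ is a constant with mean zero, and $g$ acts trivially. So the action factors through $L$, and its quotient $W$ is a twisted Cousin group. The induced map $\Phi:Y\to W$ is proper because $\re w\circ\Phi=u$. Its image has dimension at least $2$ because $\alpha\wedge dz_1\neq0$.

Finally, suppose that a ratio of two periods satisfies (\ref{dioph}). We can choose $g_0$ so that some $\lambda_g$ satisfies (\ref{dioph}). The functions $r_j$ of Lemma~\ref{approx} then converge to an entire map $r$, and replacing $z$ by $z-r(F)$ makes every $b_g$ constant.\hfill$\Box$

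\section{The singular leaves}\label{section-singular}

It remains to prove Proposition~\ref{division}. We write $\Omega=\Omega_\beta$.

We use the following theorem of Barlet and Barlet--Maire \cite{barlet,bm1,bm2}. Let $f$ be a nonconstant holomorphic function on a connected complex manifold of dimension $n$, with no critical value other than $0$. The image under $f$ of a smooth compactly supported form of top degree has a density which is smooth outside $0$. At $0$ this density has an asymptotic expansion, which can be differentiated term by term, in the functions
\begin{equation}\label{expansion}
w^a\,\overline{w}^{\,b}\,|w|^{2r}(\log|w|)^j,
\end{equation}
where $a,b\in\N$, $0\le j\le n$, and $r$ lies in a finite subset of $(-1,0]$. We only need the case where $f$ is locally a monomial. There the expansion comes from the Mellin transform, and the range of the exponents reflects the fact that the distribution $x^A\overline{x}^B$ on $\C$ has poles only when $A$ and $B$ are both negative integers.

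\begin{lemma}\label{bounded}
Every point is the center of a chart $B$ such that, as $\delta\to0$,
\begin{equation}\label{mass}
\int_{B\cap\{\delta<|x^k|<2\delta\}}|\Omega|^2\vol=O(\delta^2).
\end{equation}
\end{lemma}
{\it Proof.} This is clear outside $Z$. Consider a critical level of $u$, which we may assume to be $\{u=0\}$. For each of the finitely many components $Z_i$ in this level, choose a smooth cutoff function $\chi_i\ge0$, equal to $1$ near $Z_i$ and supported in a small neighborhood of it. Let $G\ge0$ be the density of
$$\sum_i(F_i)_*(\chi_i|\Omega|^2\vol).$$
It is enough to prove that $G_+(w):=G(w)+G(-w)$ is bounded.

The image under $u$ of $(1-\sum\chi_i)|\Omega|^2\vol$ is smooth near $0$, and $h$ is constant. So $\int_\R G(t+iv)\,dv$ extends smoothly across $t=0$. The function
$$A(t)=\int_\R G_+(t+iv)\,dv$$
is therefore smooth and even, and $A'(t)\to0$ as $t\to0$.

Only terms (\ref{expansion}) with $a+b$ even occur in $G_+$. Separating those with $a=b=0$, we write, near $0$,
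$$G_+(w)=p(|w|)+R(w).$$
Here $p(x)$ is a finite linear combination of the functions $x^{2r}(\log x)^j$. The remainder $R$ is even and bounded, and $|\nabla R|\le C|w|^{s-1}$ for some $s\in(0,1)$. Suppose that $p$ is unbounded. Its leading term is positive since $G_+\ge0$, so there are $c,v_0>0$ with $p'(x)\le-c/x$ for $0<x<2v_0$.

The functions $\partial_tR$ and $\partial_tG_+$ are odd in $w$. By dominated convergence, the integrals of $\partial_tR(t+iv)$ over $|v|\le v_0$ and of $\partial_tG_+(t+iv)$ over $|v|\ge v_0$ tend to $0$ with $t$. Hence, as $t\to0^+$,
$$A'(t)\le-c\int_{-v_0}^{v_0}\frac{t\,dv}{t^2+v^2}+o(1)=-\pi c+o(1).$$
This contradicts $A'(t)\to0$.\hfill$\Box$

\medskip

{\it Proof of Proposition~\ref{division}.} Let $B$ be given by the lemma. We identify a vector $\xi\in\C^n$ with the form $\sum\xi_j\,dx_j/x_j$, and expand $\Omega$ according to the action of the torus $(S^1)^n$:
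$$\Omega=\sum_{a\in\N^n}x^a\,\Omega_a,\qquad\Omega_a\in\textstyle\bigwedge^2\C^n.$$
The coefficient $\Omega_a^{ij}$ vanishes unless $a_i,a_j\ge1$. The equations $d\Omega=0$ and $\alpha\wedge\Omega=0$ become
$$a\wedge\Omega_a=0,\qquad k\wedge\Omega_a=0.$$

We may use the Euclidean metric in (\ref{mass}). The domain of integration is invariant under the torus, so distinct monomials are orthogonal. If $\Omega_a^{ij}\neq0$, the integral of $|x^a/(x_ix_j)|^2$ over this domain is thus $O(\delta^2)$. We draw two consequences, keeping the coordinates which are not mentioned in fixed annuli.
\begin{enumerate}
\item We have $a_i\ge k_i$. Indeed, if $k_i>0$, the region where $|x_i|^{k_i}$ is comparable to $\delta$ contributes at least a constant times $\delta^{2a_i/k_i}$.
\item We cannot have both $a_i=k_i$ and $a_j=k_j$. Otherwise the region where $|x_i|^{k_i}|x_j|^{k_j}$ is comparable to $\delta$ would contribute at least a constant times $\delta^2\log(1/\delta)$.
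\end{enumerate}

Suppose first that $a$ is not proportional to $k$. Then $\Omega_a=c_a\,k\wedge a$ for some $c_a\in\C$. If $c_a\neq0$, then for each $i$ with $k_i>0$ there is a $j$ with $\Omega_a^{ij}\neq0$. So $a-k\in\N^n$ by the first point, and
$$x^a\Omega_a=\alpha\wedge d(c_ax^{a-k}).$$
Since $k\wedge a$ is integral and nonzero, $|c_a|\le\max_{i,j}|\Omega_a^{ij}|$. The series $z_B=\sum c_ax^{a-k}$, taken over these exponents $a$, therefore converges on $B$.

Suppose now that $a=sk$ and $\Omega_a\neq0$. The two points above give $s>1$. Write $\Omega_{sk}=k\wedge\xi_s$. On the plaque $\{x^{k/N}=y\}$, with $y\neq0$, we have
$$\gamma=dz_B+\sum_{s>1}y^{(s-1)N}\xi_s,$$
and the exponents $(s-1)N$ are positive integers. Each $l\in\Z^n$ with $l\cdot k=0$ defines a circle in the torus whose orbits are loops in the plaques. The period of $\gamma$ on such a loop is
$$2\pi i\sum_{s>1}y^{(s-1)N}\,\xi_s\cdot l.$$
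Since $\beta$ vanishes on $B$, Proposition~\ref{twoform} shows that this holomorphic function of $y$ has zero real part. It vanishes at $0$, so it vanishes identically. Hence each $\xi_s$ is proportional to $k$ and $\Omega_{sk}=0$, a contradiction.

We conclude that $\Omega=\alpha\wedge dz_B$. After shrinking $B$, the function $z_B$ is bounded.\hfill$\Box$

\end{document}
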